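# The exploration process is the only Feller solution of its exponential martingale problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham and Delmas proved that the exploration process of a (sub)critical Lévy tree without Brownian part is Feller, and computed its generator on exponential functionals. We prove the converse: for every branching mechanism of unbounded variation, the exploration process is the *only* Feller process whose generator acts in this way. The Feller hypothesis cannot be weakened to the strong Markov property, because a breadth-first exploration has the same exponential martingales. Among all solutions of the martingale problem, Markov or not, we characterise the exploration process in three ways. In particular, it is the unique solution of maximal height. We also strengthen the Feller property to joint continuity in the branching mechanism and the initial state, and to a sharp Lipschitz estimate.

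## 1. Setting and results

### 1.1. Notation

Let $X$ be a Lévy process with $X_0=0$, no negative jumps, and paths of unbounded variation. Thus $\mathbb E e^{-yX_t}=e^{t\psi(y)}$ for $y\ge0$, where
$$
\psi(y)=cy+\beta y^2+\int_{(0,\infty)}(e^{-yx}-1+yx\mathbf 1_{x\le1})\,\pi(dx),
$$
and either $\beta>0$ or $\int_{(0,1)}x\,\pi(dx)=\infty$. We call such a $\psi$ *admissible*. It is strictly convex, and $\psi(y)/y\to\infty$. Put
$$
\alpha=\psi'(0+)\in[-\infty,\infty),\qquad L_t=-\inf_{[0,t]}X .
$$
The (sub)critical case is $\alpha\ge0$. For $\lambda>0$, let $\gamma=\gamma(\lambda)>0$ solve $\psi(\gamma)=\lambda$, and set
$$
q(y)=\frac{\psi(y)-\lambda}{y-\gamma},\qquad q(\gamma)=\psi'(\gamma),\qquad \kappa=q(0)=\frac\lambda\gamma .
$$
The function $q$ is continuous and increases to infinity. We write $\mathbf e_\lambda$ for an independent exponential time of rate $\lambda$.

Let $E=[0,\infty]$. Let $\mathsf M$ be the locally compact space of finite measures on $E$, with the weak topology. For $\mu\in\mathsf M$, write $|\mu|$ for its mass and $H(\mu)$ for the maximum of its support, with $H(0)=0$. The *top atom* of $\mu$ is
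$$
\Delta(\mu)=\mu(\{H(\mu)\})\,\mathbf 1_{H(\mu)<\infty}.
$$
Define the bottom part, the erasure and the concatenation by
$$
B_b\mu([0,x])=\mu([0,x])\wedge b,\qquad k_r\mu=B_{(|\mu|-r)_+}\mu,\qquad
\langle[\mu,\nu],f\rangle=\langle\mu,f\rangle+\langle\nu,f(H(\mu)+\cdot)\rangle .
$$
Put $h_\mu(r)=H(k_r\mu)$.

Let $\rho^0$ be the exploration process of $X$, whose definition is recalled in Section 2. The exploration process started at $\mu$ is
$$
\rho^\mu_t=[k_{L_t}\mu,\rho^0_t].
$$
Its semigroup is $P_t$ and its resolvent is $U_\lambda$.

Let $\mathcal T$ be the set of nonnegative $C^1$ functions on $[0,\infty)$ that are eventually constant. We extend them continuously to $E$ and put $f'(\infty)=0$. Let $\mathcal T_+$ consist of those with $\min f>0$. For $f\in\mathcal T$, set
$$
F_f(\mu)=e^{-\langle\mu,f\rangle},\qquad K_f(\mu)=F_f(\mu)\,\big[\psi(f(H(\mu)))-f'(H(\mu))\big].
$$
We say that a finite positive measure $m$ on $\mathsf M$ *satisfies $R(\mu,\lambda)$* if
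$$
m(\lambda F_f-K_f)=F_f(\mu)-\frac{f(0)}{\gamma}\,e^{-\gamma|\mu|}\qquad\text{for all }f\in\mathcal T. \tag{R}
$$
A Markov process on $\mathsf M$ *satisfies* (R) if, for all $\mu$ and $\lambda$, its $\lambda$-resolvent kernel at $\mu$ satisfies $R(\mu,\lambda)$. Markov processes are time-homogeneous, defined from every initial state, and càdlàg. "Feller" means that the semigroup acts strongly continuously on $C_0(\mathsf M)$.

By truncation and dominated convergence, (R) extends to all nonnegative $C^1$ functions with bounded derivative and a finite limit at infinity. This is the class used in [1].

### 1.2. Previous results

Le Gall and Le Jan [11] and Duquesne and Le Gall [6] constructed the exploration process for $\alpha\ge0$ and proved that it is strong Markov. Abraham and Delmas [1, Theorems 2.1 and 2.2] proved the following.

> If $\beta=0$ and $\alpha\ge0$, the exploration process is Feller on $\mathsf M$ and satisfies (R).

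They note that $K_f$ is not continuous, so that (R) concerns only the extended generator.

Abraham, Delmas and Voisin [3] used martingale problems for exploration processes with a Brownian part to study pruning. Li, Pardoux and Wakolbinger [12] and Li, Li and Zhang [13] obtained Tanaka formulae and stochastic equations for the height process and its local times. Dhersin and Serlet [5] characterised the Brownian snake by a martingale problem. There the state is a path and the height is itself a Markov process. Duquesne and Winkel [7] proved limit theorems for measured forests without Grey's condition, in Gromov-type topologies.

To my knowledge, it was not known whether (R) determines the exploration process, and no Lipschitz estimate for its semigroup was available.

### 1.3. New results

Throughout, $\psi$ is any admissible exponent. A Brownian part, supercriticality and infinite mean are allowed, except that Theorem 5 assumes a finite mean.

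**Theorem 1.** *The exploration process is a Feller process on $\mathsf M$ satisfying* (R), *and it is the only one.*

**Theorem 2.** *There is a càdlàg strong Markov process on $\mathsf M$ that satisfies* (R) *and whose law, from every initial state, differs from that of the exploration process.*

To treat non-Markov processes, call a càdlàg $\mathsf M$-valued process $\xi$ a *solution* if, with
$$
N^f_t=F_f(\xi_t)-\int_0^tK_f(\xi_s)\,ds,
$$
the process $N^f-f(0)N^1$ is a martingale for every $f\in\mathcal T$. The subtraction removes the local time at the zero measure. By Lemma 10, this is equivalent to (R) for Markov processes, and every solution has the martingales of [1, Corollaries 2.5 and 2.6]. Theorem 2 shows that this martingale problem is ill posed from every initial state. The next theorem identifies the missing condition.

**Theorem 3.** *Let $\xi$ be a solution with $\xi_0=\mu$. For every $\lambda>0$, the height $H(\xi_{\mathbf e_\lambda})$ is stochastically dominated by $H(\rho^\mu_{\mathbf e_\lambda})$. Moreover, the following are equivalent.*

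1. *$\xi$ has the law of $\rho^\mu$.*
2. *(Last in, first out.) For all $s\le t$, almost surely $B_b\xi_s=B_b\xi_t$ for all $0<b<\inf_{[s,t]}|\xi|$.*
3. *(No top atom.) Almost surely, $\Delta(\xi_t)=0$ for Lebesgue-almost every $t$.*
4. *(Maximal height.) For some $\lambda>0$, $H(\xi_{\mathbf e_\lambda})$ and $H(\rho^\mu_{\mathbf e_\lambda})$ have the same law.*

The last two theorems strengthen the Feller property itself. For $f\in\mathcal T$ and bounded Borel $g$ on $E$, put
$$
w_{f,g}(x)=\int_0^\infty g(x+a)\exp\Big(-\int_0^aq(f(x+y))\,dy\Big)da,\qquad x\in E.
$$

**Theorem 4.** (a) *Fix $\lambda>0$. The functions*
$$
\Phi_f(\mu)=\int_0^\infty e^{-\gamma r}F_f(k_r\mu)\,w_{f,1}(h_\mu(r))\,dr,\qquad f\in\mathcal T_+,
$$
*span a core for the generator $\mathcal A$ of $(P_t)$ on $C_0(\mathsf M)$, and $\mathcal A\Phi_f=\lambda\Phi_f-F_f$.*

(b) *Suppose that admissible exponents $\psi_n$ converge pointwise to $\psi$ and that $\mu_n\to\mu$. Then the $\psi_n$-exploration process started at $\mu_n$ converges in law to $\rho^\mu$ in the Skorokhod space $\mathbb D(\mathbb R_+,\mathsf M)$.*

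Let $G:[0,\infty)\to[0,1]$ be $C^1$ and strictly increasing, with $G(0)=0$, and extend it continuously to $E$. By [1, Section 3.1], the topology of $\mathsf M$ is induced by the metric
$$
D(\mu,\nu)=\big||\mu|-|\nu|\big|+\int_0^\infty|G(h_\mu(r))-G(h_\nu(r))|\,dr .
$$

**Theorem 5.** *Assume $\alpha>-\infty$. The inequality*
$$
\operatorname{Lip}_D(P_tF)\le\operatorname{Lip}_D(F)
$$
*holds for all $t\ge0$ and all Lipschitz $F$ if and only if $G'-\alpha G$ is nonincreasing. For no $t$ can the constant $1$ be lowered.*

*Under this condition, if $\rho^\mu$ and $\rho^\nu$ are driven by the same $X$, then $D(\rho^\mu_t,\rho^\nu_t)$ is a supermartingale. In particular,*
$$
\mathbb P\Big(\sup_{t\ge0}D(\rho^\mu_t,\rho^\nu_t)>\varepsilon\Big)\le\frac{D(\mu,\nu)}{\varepsilon}.
$$

The condition holds for every concave $G$ when $\alpha\ge0$. For any finite $\alpha$, it holds for $G(x)=1-e^{-px}$ with $p>0$ and $p\ge-\alpha$.

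The existence half of Theorem 1, and Theorem 4(a), rest on the resolvent computation of [1]. The main new ingredients are the averaging identity of Lemma 8, the rigidity statement of Lemma 11, and the construction in Section 6.

## 2. The potential measure

### 2.1. Facts used from the literature

The function $h_\mu$ is a reversed quantile function. Hence (see [1, Section 3.1])
$$
\langle k_r\mu,f\rangle=\int_r^{|\mu|}f(h_\mu(u))\,du\qquad(r\le|\mu|). \tag{2.1}
$$
The maps $k_r$ and $B_b$ are continuous. If $\mu_n\to\mu$, then $h_{\mu_n}\to h_\mu$ almost everywhere. By the Stone–Weierstrass theorem, the $F_f$ with $f\in\mathcal T_+$ span a dense subspace of $C_0(\mathsf M)$.

For $\alpha\ge0$, we use three facts from [6, Sections 1.1 and 1.2].

**(E1)** There is an adapted càdlàg process $\rho^0$ of finite measures on $[0,\infty)$, with $|\rho^0_t|=X_t+L_t$, such that for each $t$, almost surely,
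$$
\langle\rho^0_t,f\rangle=\int_{[0,t]}f(\Lambda^t_s)\,d_sI^s_t,\qquad I^s_t=\inf_{[s,t]}X,\qquad
\Lambda^t_s=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^s\mathbf 1_{\{X_u<I^u_t+\varepsilon\}}\,du .
$$
The limit holds in probability, uniformly in $s\le t$.

**(E2)** For a bounded stopping time $S$, let $L'$ and $\rho'$ be the processes $L$ and $\rho^0$ built from $X_{S+\cdot}-X_S$. Then, almost surely, $\rho^\mu_{S+t}=[k_{L'_t}\rho^\mu_S,\rho'_t]$ for all $t$.

For $\mu=0$ this is the identity behind [6, Proposition 1.2.3]. The general case follows from the associativity of concatenation. The process $\rho^\mu$ is càdlàg, because $L$ is continuous and is constant during the excursions of $\rho^0$.

**(E3)** Let $V^0$ be a subordinator with Laplace exponent $\psi(y)/y-\alpha$. For Borel $\Theta\ge0$,
$$
\mathbb E\int_0^\infty\Theta(L_t,\rho^0_t)\,dt=\int_0^\infty\!\!\int_0^\infty e^{-\alpha a}\,\mathbb E\,\Theta(r,\mathbf 1_{[0,a]}dV^0)\,da\,dr .
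$$
This is the occupation formula for $\rho^0$ under the excursion measure ([6, Section 1.2], also the first marginal in [6, Proposition 3.1.3]), summed over the excursions of $X+L$. The local time of $X+L$ at $0$ is $L$, and its zero set is Lebesgue-null.

For general $\psi$ we use a change of measure, as is customary for supercritical trees (compare [2]). Define $\mathbb P^\gamma$ by
$$
d\mathbb P^\gamma=e^{-\gamma X_t-\lambda t}\,d\mathbb P\qquad\text{on }\sigma(X_s,\,s\le t).
$$
Under $\mathbb P^\gamma$, the exponent of $X$ is $\psi(\gamma+y)-\lambda=y\,q(\gamma+y)$, which is subcritical. The two laws are equivalent on bounded time intervals, and the formula in (E1) does not involve $\psi$. So (E1) defines $\rho^0$ for every admissible $\psi$, consistently under $\mathbb P$ and $\mathbb P^\gamma$, and (E2) remains true.

### 2.2. The resolvent

**Lemma 6.** *There is a strictly increasing subordinator $V$ with Laplace exponent $q-\kappa$ such that, for Borel $\Theta\ge0$,*
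$$
\mathbb E\int_0^\infty e^{-\lambda t}\,\Theta(L_t,\rho^0_t)\,dt=\int_0^\infty\!\!\int_0^\infty e^{-\gamma r-\kappa a}\,\mathbb E\,\Theta(r,\mathbf 1_{[0,a]}dV)\,da\,dr. \tag{2.2}
$$

*Proof.* Up to time $t$ we have $e^{-\lambda t}d\mathbb P=e^{\gamma|\rho^0_t|-\gamma L_t}d\mathbb P^\gamma$. By (E3) under $\mathbb P^\gamma$, the left side of (2.2) equals
$$
\int_0^\infty\!\!\int_0^\infty e^{-\gamma r-q(\gamma)a}\,\mathbb E\big[e^{\gamma V^0_a}\,\Theta(r,\mathbf 1_{[0,a]}dV^0)\big]\,da\,dr,
$$
where $V^0$ now has exponent $q(\gamma+y)-q(\gamma)$. This subordinator has drift $\beta$ and Lévy density $x\mapsto\int_{(x,\infty)}e^{-\gamma u}\pi(du)$. By Fubini's theorem, the formula
$$
\mathbb Ee^{-yV^0_a}=e^{-a(q(\gamma+y)-q(\gamma))}
$$
therefore holds for all $y\ge-\gamma$. In particular, $\mathbb Ee^{\gamma V^0_a}=e^{a(q(\gamma)-\kappa)}$. Tilting by $e^{\gamma V^0_a}$ turns $V^0$ into a subordinator $V$ with exponent $q-\kappa$, and gives (2.2). This exponent is unbounded, so $V$ is strictly increasing. ∎

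For fixed $a>0$, the measure $\mathbf 1_{[0,a]}dV$ almost surely has height $a$ and no atom at $a$. Also,
$$
\mathbb E\exp\Big(-\int_0^af\,dV\Big)=\exp\Big(-\int_0^a(q(f(x))-\kappa)\,dx\Big).
$$
Hence (2.2) gives
$$
U_\lambda(\mu,\{\Delta>0\})=0 \tag{2.3}
$$
and
$$
U_\lambda\big(F_f\cdot g\circ H\big)(\mu)=\int_0^\infty e^{-\gamma r}F_f(k_r\mu)\,w_{f,g}(h_\mu(r))\,dr. \tag{2.4}
$$
If $g$ is continuous, then, since $q\ge\kappa>0$, the function $w_{f,g}$ is the unique bounded solution on $[0,\infty)$ of
$$
q(f)\,w-w'=g. \tag{2.5}
$$

**Lemma 7.** *The exploration process satisfies* (R).

*Proof.* This is the computation of [1]. Take $g=\lambda-\psi(f)+f'$. Then $w_{f,g}=\gamma-f$, by (2.5) on $[0,\infty)$ and directly at $\infty$. By (2.1), for almost every $r<|\mu|$ the integrand in (2.4) is $-\frac{d}{dr}\big[e^{-\gamma r}F_f(k_r\mu)\big]$. The range $r<|\mu|$ thus contributes $F_f(\mu)-e^{-\gamma|\mu|}$. The range $r>|\mu|$ contributes $(1-f(0)/\gamma)e^{-\gamma|\mu|}$. ∎

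## 3. The Feller property and Theorem 4

Let $f\in\mathcal T_+$. By (2.4), $U_\lambda F_f=\Phi_f$. The function $w_{f,1}$ is continuous on $E$ and bounded by $1/\kappa$. Dominated convergence shows that $\Phi_f$ is continuous and tends to $0$ as $|\mu|\to\infty$. By density, $U_\lambda$ maps $C_0(\mathsf M)$ into itself.

By the resolvent equation, the range $U_\lambda C_0(\mathsf M)$ does not depend on $\lambda$. By right-continuity of paths, $\lambda U_\lambda F\to F$ boundedly and pointwise as $\lambda\to\infty$, for $F\in C_0(\mathsf M)$. So the range is weakly dense, and hence dense. The Hille–Yosida theorem gives a strongly continuous semigroup on $C_0(\mathsf M)$ with resolvent $U_\lambda$. It equals $(P_t)$ by uniqueness of Laplace transforms, since $t\mapsto P_tF(\mu)$ is right-continuous. Together with Lemma 7, this proves the existence half of Theorem 1.

The image of a dense subspace under $U_\lambda=(\lambda-\mathcal A)^{-1}$ is a core. This proves Theorem 4(a).

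For (b), index by $n$ the objects attached to $\psi_n$. By convexity, $\psi_n\to\psi$ and $\psi_n'\to\psi'$ locally uniformly on $(0,\infty)$. Thus $\gamma_n\to\gamma$, and
$$
q_n(y)=\int_0^1\psi_n'\big(\gamma_n+u(y-\gamma_n)\big)\,du\longrightarrow q(y)
$$
locally uniformly on $(0,\infty)$. Moreover, $q_n\ge\kappa_n\to\kappa>0$. For $f\in\mathcal T_+$, it follows that $w^n_{f,1}\to w_{f,1}$ uniformly on $E$. Therefore
$$
\Phi^n_f\to\Phi_f,\qquad \mathcal A_n\Phi^n_f=\lambda\Phi^n_f-F_f\to\mathcal A\Phi_f
$$
uniformly on $\mathsf M$. Since the $\Phi_f$ span a core, the Trotter–Kato theorem [8, Theorem 1.6.1] gives strong convergence of the semigroups. For Feller processes, strong convergence of the semigroups and convergence of the initial laws imply convergence in Skorokhod space [8, Theorem 4.2.5]. ∎

## 4. Measures satisfying (R)

The idea is to use test functions that switch abruptly from $f$ to the constant $\gamma$, and to average over the position of the switch. In the limit, the top atom appears explicitly. Put $\theta(z)=\int_0^1e^{-uz}\,du$.

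**Lemma 8.** *Let $n$ be a finite signed measure on $\mathsf M$ such that $n(\lambda F_f-K_f)=0$ for all $f\in\mathcal T$. For $f\in\mathcal T$ and $v\in C^1_c([0,\infty))$, define, with $h=H(\nu)$,*
$$
\Gamma_{f,v}(\nu)=F_f(\nu)\Big\{\big[\lambda-\psi(f(h))+f'(h)\big]v(h)-(\gamma-f(h))\,v'(h)\,\theta\big((\gamma-f(h))\Delta(\nu)\big)\Big\}
$$
*if $h<\infty$, and $\Gamma_{f,v}(\nu)=0$ if $h=\infty$. Then $\Gamma_{f,v}$ is bounded and $n(\Gamma_{f,v})=0$.*

*Proof.* Let $\chi\in C^1(\mathbb R)$ be nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Extend $-v'$ to a function $\varphi\in C_c(\mathbb R)$. For $a\in\mathbb R$ and $0<\varepsilon<1$, put
$$
f_{a,\varepsilon}(x)=f(x)+(\gamma-f(x))\,\chi\Big(\frac{x-a}{\varepsilon}\Big),\qquad
\Gamma_\varepsilon=\int_{\mathbb R}\varphi(a)\,\big(\lambda F_{f_{a,\varepsilon}}-K_{f_{a,\varepsilon}}\big)\,da .
$$
Each $f_{a,\varepsilon}$ is in $\mathcal T$, so $n(\Gamma_\varepsilon)=0$ by Fubini's theorem. If $H(\nu)=\infty$, then $\Gamma_\varepsilon(\nu)=0$, because $f_{a,\varepsilon}(\infty)=\gamma$.

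Suppose $h=H(\nu)<\infty$, and split the integral into three ranges.

- For $a\ge h$, we have $f_{a,\varepsilon}=f$ on $[0,h]$ and $f_{a,\varepsilon}'(h)=f'(h)$. This range contributes $v(h)(\lambda F_f-K_f)(\nu)$.
- For $a\le h-\varepsilon$, we have $f_{a,\varepsilon}(h)=\gamma$ and $f'_{a,\varepsilon}(h)=0$. This range contributes $0$.
- In the remaining range, write $a=h-\varepsilon u$. The contribution is
$$
\int_0^1\varphi(h-\varepsilon u)\,F_{f_{h-\varepsilon u,\varepsilon}}(\nu)\,\big[(\gamma-f(h))\chi'(u)+O(\varepsilon)\big]\,du,
$$
where $O(\varepsilon)$ is uniform in $u$ and $\nu$.

Since $0\le F_{f_{a,\varepsilon}}\le1$, the functions $\Gamma_\varepsilon$ are uniformly bounded. For $x\le h$, as $\varepsilon\downarrow0$,
$$
f_{h-\varepsilon u,\varepsilon}(x)\longrightarrow f(x)+\mathbf 1_{x=h}\,(\gamma-f(h))\chi(u).
$$
So the third contribution tends to
$$
-v'(h)F_f(\nu)(\gamma-f(h))\int_0^1e^{-(\gamma-f(h))\Delta(\nu)\chi(u)}\chi'(u)\,du .
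$$
Thus $\Gamma_\varepsilon\to\Gamma_{f,v}$ boundedly and pointwise, and the lemma follows. ∎

**Proposition 9.** *Let $m$ satisfy $R(\mu,\lambda)$, and let $m^*=U_\lambda(\mu,\cdot)$.*

(a) *$m(H=h)=0$ for every $h<\infty$.*

(b) *If $m(\Delta>0)=0$, then $m=m^*$.*

(c) *$m(H\le x)\ge m^*(H\le x)$ for all $x<\infty$. If equality holds for all $x$, then $m(\Delta>0)=0$.*

*Proof.* (a) Apply (R) to $f_j(x)=\gamma+\int_0^x(1-j|y-h|)_+\,dy$. As $j\to\infty$, $f_j\to\gamma$ uniformly and $f_j'\to\mathbf 1_{\{h\}}$ boundedly. In the limit, $m(F_\gamma\mathbf 1_{H=h})=0$.

By Lemma 7, we may apply Lemma 8 to $n=m-m^*$. We do so for (b) and (c).

(b) By (2.3), $|n|(\Delta>0)=0$. Take $f=\gamma+f_0$ with $f_0\in\mathcal T_+$, and $g\in C_c([0,\infty))$. Then $w=w_{f,g}$ and $v=w/(\gamma-f)$ belong to $C^1_c([0,\infty))$. By (2.5),
$$
(\lambda-\psi(f)+f')v-(\gamma-f)v'=q(f)w-w'=g .
$$
Lemma 8 therefore gives $n(F_{f_0}F_\gamma\,g\circ H)=0$. The $F_{f_0}$ span a dense subspace of $C_0(\mathsf M)$, so the measure $(F_\gamma\,g\circ H)\cdot n$ vanishes. As $g$ is arbitrary, $n$ is carried by $\{H=\infty\}$.

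On that set, $\lambda F_f-K_f=(\lambda-\psi(f(\infty)))F_f$. The constant is nonzero because $f(\infty)>\gamma$. Hence $n(F_{f_0}F_\gamma)=0$ for all $f_0\in\mathcal T_+$, and $n=0$.

(c) Let $g\in C_c([0,\infty))$ be nonincreasing. Then
$$
w(x)=w_{0,g}(x)=\int_0^\infty e^{-\kappa a}g(x+a)\,da
$$
is nonincreasing, and $\kappa w-w'=g$. Taking $f=0$ and $v=w/\gamma$, we find
$$
\Gamma_{0,v}=g(H)+w'(H)\big(1-\theta(\gamma\Delta)\big).
$$
Lemma 8 and (2.3) give the identity
$$
m(g(H))-m^*(g(H))=m\Big(|w'(H)|\,\big(1-\theta(\gamma\Delta)\big)\Big)\ \ge\ 0. \tag{4.1}
$$
Letting $g$ decrease to $\mathbf 1_{[0,x]}$ proves the inequality. If equality holds for all $x$, take $g(x)=(j-x)_+$. Then the left side of (4.1) is zero and $w'<0$ on $[0,j)$. Hence $m(\Delta>0,\,H<j)=0$ for every $j$. ∎

## 5. Proofs of Theorems 3 and 1

We realise solutions on the canonical space $\mathbb D(\mathbb R_+,\mathsf M)$, with natural filtration $(\mathcal F_s)$. When stopping times are needed, we pass to the usual augmentation, which preserves càdlàg martingales. Using a regular conditional law, define
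$$
m_{s,\lambda}(\cdot)=\mathbb E\Big[\int_0^\infty e^{-\lambda t}\,\mathbf 1_{\{\xi_{s+t}\in\,\cdot\,\}}\,dt\ \Big|\ \mathcal F_s\Big].
$$

**Lemma 10.** (a) *Let $\xi$ be a solution and $s\ge0$. Almost surely, $m_{s,\lambda}$ satisfies $R(\xi_s,\lambda)$ for all $\lambda>0$.*

(b) *A Markov process satisfies* (R) *if and only if it is a solution from every initial state.*

(c) *Let $\xi$ be a solution and $\sigma=\inf\{t\ge0:\xi_t=0\}$. Then $N^f_{t\wedge\sigma}$ is a martingale for every $f\in\mathcal T$.*

*Proof.* (a) The process
$$
N^f-\tfrac{f(0)}{\gamma}N^\gamma=\big(N^f-f(0)N^1\big)-\tfrac{f(0)}{\gamma}\big(N^\gamma-\gamma N^1\big)
$$
is a martingale. Since $K_\gamma=\lambda F_\gamma$, integration by parts shows that
$$
e^{-\lambda t}\Big(F_f-\tfrac{f(0)}{\gamma}F_\gamma\Big)(\xi_t)+\int_0^te^{-\lambda u}(\lambda F_f-K_f)(\xi_u)\,du
$$
is a bounded martingale. Comparing its values at $s$ and at $\infty$ gives (R) almost surely, for fixed $(f,\lambda)$. The set $\mathcal T$ is separable for $\|f\|_\infty+\|f'\|_\infty$, and both sides of (R) are continuous in $(f,\lambda)$. So one null set suffices.

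(b) One direction follows from (a). Conversely, put $F=F_f-f(0)F_1$ and $K=K_f-f(0)K_1$. By (R) for $f$ and for $1$, the $\lambda$-resolvent of the process maps $\lambda F-K$ to $F$. By Dynkin's formula, $F(\xi_t)-\int_0^tK(\xi_u)\,du$ is a martingale.

(c) Apply (a) to constants $f=y\neq\gamma$. This determines $m_{s,\lambda}(e^{-y|\cdot|})$ as a function of $|\xi_s|$, the same function as for the exploration process. Invert the Laplace transforms and use right-continuity. It follows that $|\xi|$ is an $(\mathcal F_t)$-Markov process with the transition function of
$$
|\rho^\mu_t|=X_t+\max(|\mu|,L_t).
$$
Up to its first zero, the latter process is $|\mu|+X$. Hence $N^1_{t\wedge\sigma}$ is a martingale, and (c) follows by optional stopping. ∎

### Proof of Theorem 3

Since $\lambda m_{0,\lambda}$ is the law of $\xi_{\mathbf e_\lambda}$, Proposition 9(c) gives the stochastic domination and the implication (4)⇒(3). The implication (1)⇒(4) is trivial.

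**(3)⇒(1).** Fix $s$. Almost surely, $m_{s,\lambda}(\Delta>0)=0$ for all $\lambda$. By Lemma 10(a) and Proposition 9(b), $m_{s,\lambda}=U_\lambda(\xi_s,\cdot)$ for all $\lambda$. Laplace inversion and right-continuity give
$$
\mathbb E[F(\xi_{s+t})\mid\mathcal F_s]=P_tF(\xi_s),\qquad F\in C_0(\mathsf M).
$$
This determines the finite-dimensional distributions.

**(1)⇒(2).** By (E2), $\rho^\mu_t=[k_{L'_{t-s}}\rho^\mu_s,\rho'_{t-s}]$, and
$$
\inf_{[s,t]}|\rho^\mu|=(|\rho^\mu_s|-L'_{t-s})_+=|k_{L'_{t-s}}\rho^\mu_s| .
$$
For $b$ below this value, neither the erasure nor the concatenation changes the bottom part of mass $b$.

**(2)⇒(3).** Fix $\delta>0$ and let $J=\{t:\Delta(\xi_t)>\delta\}$. Fix $s$. Almost surely, the following two statements hold.

- The conclusion of (2) holds for almost every $t>s$. This follows from Fubini's theorem.
- If $H(\xi_s)<\infty$, then $H(\xi_t)\ne H(\xi_s)$ for almost every $t>s$. This follows from Lemma 10(a) and Proposition 9(a).

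Suppose $s\in J$, and put $h=H(\xi_s)$ and $b=|\xi_s|-\delta/2$. Choose $\varepsilon>0$ such that $\big||\xi_t|-|\xi_s|\big|\le\delta/3$ on $[s,s+\varepsilon]$. For almost every $t$ in this interval, $B_b\xi_t=B_b\xi_s$, and this measure has mass $b$ and height $h$. For such $t$,
$$
H(\xi_t)\ge h,\qquad \xi_t((h,\infty])\le|\xi_t|-b<\delta .
$$
So $t\in J$ forces $H(\xi_t)=h$. Therefore $J\cap[s,s+\varepsilon]$ is Lebesgue-null.

By Fubini's theorem, almost surely, almost every point of $J$ has a right neighbourhood in which $J$ is null. By the Lebesgue density theorem, $J$ is null. Let $\delta\downarrow0$ along a sequence. ∎

### Proof of uniqueness in Theorem 1

We first show that no solution can move the diffuse part of its initial state before reaching it.

**Lemma 11.** *Let $\xi$ be a solution started at $\mu$, and let $0<a<\infty$ satisfy $\mu(\{a\})=0$. Put $S=\inf\{t\ge0:H(\xi_t)\le a\}$. Almost surely, $\xi_t$ and $\mu$ have the same restriction to $[0,a)$ for all finite $t\le S$, and $|\xi_S|=\mu([0,a])$ on $\{S<\infty\}$.*

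*Proof.* Since $S\le\sigma$, Lemma 10(c) shows that $N^f_{t\wedge S}$ is a martingale for all $f\in\mathcal T$.

Suppose $f$ vanishes on $[a,\infty]$. Then $K_f(\xi_t)=K_{2f}(\xi_t)=0$ for $t<S$. So $F_f(\xi_{t\wedge S})$ has mean $F_f(\mu)$ and second moment $F_{2f}(\mu)=F_f(\mu)^2$. It therefore equals $F_f(\mu)$ almost surely. Using countably many $f$ and right-continuity, we obtain the first assertion.

Next, take nonincreasing $f_j\in\mathcal T$, equal to $1$ on $[0,a]$ and to $0$ on $[a+1/j,\infty]$. As $f_j'\le0$, we have $K_{f_j}\ge-|\psi(f_j(H))|$. This lower bound tends to $0$ boundedly on $\{H>a\}$. Letting $j\to\infty$ in $\mathbb EN^{f_j}_{t\wedge S}=F_{f_j}(\mu)$ yields
$$
\mathbb E\,e^{-\xi_{t\wedge S}([0,a])}\ge e^{-\mu([0,a])}.
$$
By the first assertion, $\xi_{t\wedge S}([0,a))=\mu([0,a])$. Hence $\xi_{t\wedge S}(\{a\})=0$ almost surely, for every integer $t$. Finally, $\{H\le a\}$ is closed in $\mathsf M$, so $\xi_S$ is carried by $[0,a]$ when $S<\infty$. The second assertion follows. ∎

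Now let $(Q_\mu)$ be the laws of a Feller process satisfying (R). Each $Q_\mu$ is a solution, by Lemma 10(b). For $b>0$, let
$$
C_b=\Big\{\omega\in\mathbb D(\mathbb R_+,\mathsf M):\ B_b\omega_t=B_b\omega_0\ \text{ whenever }\inf_{[0,t]}|\omega|>b\Big\}.
$$
This set is invariant under increasing homeomorphisms of time. It is also closed under locally uniform convergence, because $B_b$ is continuous and the inequality is strict. Hence it is closed in the Skorokhod topology.

We claim that $Q_\mu(C_b)=1$ when $\mu$ has no atoms. This is vacuous if $b\ge|\mu|$. Otherwise, choose $a\in(0,\infty)$ with $\mu([0,a])=b$, and apply Lemma 11. If $\inf_{[0,t]}|\xi|>b$, then $t<S$. So $\xi_t$ and $\mu$ have the same restriction to $[0,a)$. This restriction has mass $b$, so it equals both $B_b\xi_t$ and $B_b\mu$. The claim follows.

Atomless measures are dense in $\mathsf M$. By the Feller property, $\mu\mapsto Q_\mu$ is weakly continuous [8, Theorem 4.2.5]. Since $C_b$ is closed, $Q_\mu(C_b)=1$ for every $\mu$.

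Apply this for all rational $b$, and use the Markov property at time $s$. Since $B_b=B_bB_{b'}$ for $b<b'$, we obtain condition (2) of Theorem 3. Hence $Q_\mu$ is the law of $\rho^\mu$. ∎

## 6. A breadth-first solution: proof of Theorem 2

The term $f'(H)$ in $K_f$ can also be produced by moving an atom of mass $z$ upward at speed $1/z$. The position of the atom is then the clock in Lamperti's time change [10], which explores a branching population generation by generation.

**Step 1: a process on single atoms.** Let $\mathsf S=\{z\delta_h:z\ge0,\ h\in E\}$. Fix $z\delta_h\in\mathsf S$, with $h=0$ if $z=0$. Put
$$
\ell_t=(L_t-z)_+,\qquad Z_t=z+X_t+\ell_t,\qquad\sigma=\inf\{t\ge0:Z_t=0\}.
$$
The zero set of $Z$ is Lebesgue-null, by (2.2). By the compensation formula, $Z$ almost surely never jumps from $0$. It has no negative jumps either. So its zero set is closed, and $Z$ is continuous at each of its zeros.

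For $t\ge\sigma$, let $\mathsf g_t$ be the last zero in $[0,t]$. Define
$$
\eta_t=\begin{cases}h+\int_0^tZ_s^{-1}\,ds,&t<\sigma,\\[2pt] \int_{\mathsf g_t}^tZ_s^{-1}\,ds,&t\ge\sigma,\end{cases}
\qquad\qquad\zeta_t=Z_t\,\delta_{\eta_t}.
$$

We check that $\eta$ is finite after $\sigma$. Let $\mathsf d_s$ be the first zero after $s$. The first passage time of $X$ at $-x$ has Laplace transform $e^{-\gamma x}$ [9, Chapter VII]. So Fubini's theorem and the Markov property give
$$
\mathbb E\int_\sigma^\infty\lambda e^{-\lambda t}\eta_t\,dt
=\mathbb E\int_\sigma^\infty\frac{e^{-\lambda s}-e^{-\lambda\mathsf d_s}}{Z_s}\,ds
=\mathbb E\int_\sigma^\infty e^{-\lambda s}\,\frac{1-e^{-\gamma Z_s}}{Z_s}\,ds\le\frac\gamma\lambda .
$$
Since $\eta$ is nondecreasing on each open excursion interval after $\sigma$, it is finite and continuous there. At zeros of $Z$ the mass of $\zeta$ tends to $0$. Thus $\zeta$ is càdlàg.

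**Step 2: $\zeta$ is a solution.** Define $\eta^\varepsilon$ like $\eta$, with $Z_s^{-1}$ replaced by $Z_s^{-1}\mathbf 1_{Z_s>\varepsilon}$. Let $f\in\mathcal T$ and $Y_t=f(\eta^\varepsilon_t)$.

On a bounded interval, only finitely many excursions of $Z$ exceed $\varepsilon$. So $Y$ is adapted, càdlàg and of locally finite variation, and it jumps only at zeros of $Z$. Consequently,
$$
Z_t\,dY_t=f'(\eta^\varepsilon_t)\mathbf 1_{Z_t>\varepsilon}\,dt .
$$
The measure $d\ell$ is atomless and carried by the zeros of $Z$, where $Y=f(0)$. For $W=ZY$, integration by parts gives
$$
dW_t=Y_{t-}\,dX_t+f'(\eta^\varepsilon_t)\mathbf 1_{Z_t>\varepsilon}\,dt+f(0)\,d\ell_t .
$$
The process $Y$ is bounded and nonnegative, and $W=0$ on the support of $d\ell$. By Itô's formula,
$$
e^{-W_t}-\int_0^te^{-W_s}\big[\psi(Y_s)-f'(\eta^\varepsilon_s)\mathbf 1_{Z_s>\varepsilon}\big]\,ds+f(0)\ell_t
$$
is a local martingale.

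Subtract $f(0)$ times the same expression for the test function $1$. The terms in $\ell$ cancel. What remains is bounded on bounded time intervals, uniformly in $\varepsilon$, and is therefore a martingale. As $\varepsilon\downarrow0$, $\eta^\varepsilon_t\uparrow\eta_t$. Bounded convergence shows that $N^f-f(0)N^1$, computed along $\zeta$, is a martingale in the filtration of $X$.

**Step 3: general initial states.** For $\mu\ne0$, let $h$ be the minimum of its support and $z=\mu(\{h\})$. For $\mu=0$, let $z=h=0$. Put
$$
T=\inf\{t\ge0:L_t\ge|\mu|-z\}.
$$
For $t<T$, the measure $\rho^\mu_t$ dominates $k_{L_t}\mu$, whose support has at least two points. If $T<\infty$, then $\rho^0_T=0$ and $\rho^\mu_T=z\delta_h$. Thus $T$ is the entrance time of $\rho^\mu$ into $\mathsf S$.

Let $\tilde\rho^\mu$ follow $\rho^\mu$ up to time $T$. After $T$, let it follow the process $\zeta$ started at $z\delta_h$ and driven by $X_{T+\cdot}-X_T$. This process is càdlàg and depends measurably on $(\mu,X)$.

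At a bounded stopping time $S$, each of $\rho$ and $\zeta$ restarts from its current state, driven by $X_{S+\cdot}-X_S$. For $\rho$ this is (E2), and for $\zeta$ it is immediate from the definition. The same is true of $\tilde\rho$, because $T$ is the entrance time into a set that $\zeta$ never leaves. Hence $\tilde\rho$ is strong Markov.

The process $\tilde\rho^\mu$ is a solution. Before $T$ this follows from Lemmas 7 and 10(b) and optional stopping, and after $T$ from Step 2. By Lemma 10(b), $\tilde\rho$ satisfies (R).

Finally, the first zero of $\tilde\rho^\mu$ has Laplace transform $e^{-\gamma|\mu|}$, so it is finite with positive probability. After that time, $\Delta(\tilde\rho^\mu_t)=|\tilde\rho^\mu_t|>0$ for almost every $t$. By (2.3), the laws of $\tilde\rho^\mu$ and $\rho^\mu$ differ. ∎

This non-uniqueness is not caused by the point $\infty$. Started at $0$, both processes stay in the space of finite measures on $[0,\infty)$.

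## 7. The Lipschitz estimate: proof of Theorem 5

Assume $\alpha>-\infty$. Then $\mathbb E|\rho^\mu_t|<\infty$. Since $D(0,\nu)\le2|\nu|$, the function $P_tF$ is defined for every Lipschitz $F$.

In Lemma 6, $\mathbb EV_1=q'(0+)=(\kappa-\alpha)/\gamma$, and $\kappa>\alpha$ by strict convexity. By (2.2), $L_{\mathbf e_\lambda}$ is exponential with rate $\gamma$ and independent of $\rho^0_{\mathbf e_\lambda}$. Also, for Borel $f\ge0$,
$$
\mathbb E\langle\rho^0_{\mathbf e_\lambda},f\rangle=\frac{\kappa-\alpha}{\gamma}\int_0^\infty e^{-\kappa x}f(x)\,dx. \tag{7.1}
$$

**Lemma 12.** *For all $t\ge0$ and all Borel $\phi\ge0$,*
$$
\mathbb E\Big[\phi(L_t)\int e^{\alpha x}\rho^0_t(dx)\Big]\le\mathbb E\int_0^{L_t}\phi(r)\,dr .
$$

For $\alpha=0$, this is a form of the Azéma–Yor martingale identity [4].

*Proof.* First let $\phi\in C_c([0,\infty))$. By (7.1), when $t$ is replaced by $\mathbf e_\lambda$, both sides equal $\int_0^\infty e^{-\gamma r}\phi(r)\,dr$. This holds for every $\lambda$, so the two sides agree for almost every $t$.

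Approach an arbitrary $t$ from the right through such times. The right side is continuous in $t$. The paths of $\rho^0$ are right-continuous, and $\nu\mapsto\int_{[0,\infty)}e^{\alpha x}\nu(dx)$ is lower semicontinuous. Fatou's lemma gives the inequality at $t$. As an inequality between Radon measures, it extends to all Borel $\phi\ge0$. ∎

**Sufficiency.** Suppose $G'-\alpha G$ is nonincreasing. For $a\le b<\infty$, the function $f(x)=G(b+x)-G(a+x)$ satisfies $f'\le\alpha f$. Therefore
$$
|G(b+x)-G(a+x)|\le e^{\alpha x}\,|G(b)-G(a)|. \tag{7.2}
$$
By continuity, this holds for all $a,b\in E$.

Put $\phi(r)=|G(h_\mu(r))-G(h_\nu(r))|$. From the definition of concatenation,
$$
h_{\rho^\mu_t}(r)=\begin{cases}h_\mu(L_t)+h_{\rho^0_t}(r),&r<|\rho^0_t|,\\ h_\mu(L_t+r-|\rho^0_t|),&r\ge|\rho^0_t|.\end{cases}
$$
Together with (2.1) and (7.2), this yields
$$
D(\rho^\mu_t,\rho^\nu_t)\le\big||\mu|-|\nu|\big|+\int_{L_t}^\infty\phi(r)\,dr+\phi(L_t)\int e^{\alpha x}\rho^0_t(dx).
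$$
Lemma 12 gives $\mathbb ED(\rho^\mu_t,\rho^\nu_t)\le D(\mu,\nu)$, which implies the Lipschitz estimate. By (E2), it also implies that $D(\rho^\mu_t,\rho^\nu_t)$ is a supermartingale. The bound on its supremum is the maximal inequality for nonnegative càdlàg supermartingales.

**Necessity.** The function $F(\mu)=\langle\mu,G\rangle$ is $1$-Lipschitz, by (2.1). Fix $a<b<\infty$, and again let $f(x)=G(b+x)-G(a+x)$. Then $D(\delta_a,\delta_b)=f(0)$, and
$$
F(\rho^{\delta_b}_t)-F(\rho^{\delta_a}_t)=f(0)(1-L_t)_++\mathbf 1_{L_t<1}\langle\rho^0_t,f\rangle .
$$
If the Lipschitz estimate holds, the mean of this quantity is at most $f(0)$ at every $t$, hence also at $\mathbf e_\lambda$. With $c_\gamma=\int_0^1e^{-\gamma r}dr$, formula (7.1) turns this into
$$
(1-c_\gamma)f(0)+c_\gamma(\kappa-\alpha)\int_0^\infty e^{-\kappa x}f(x)\,dx\le f(0).
$$
Equivalently,
$$
\kappa^2\int_0^\infty e^{-\kappa x}\big(f(x)-f(0)\big)\,dx\le\alpha\kappa\int_0^\infty e^{-\kappa x}f(x)\,dx .
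$$
As $\lambda\to\infty$, we have $\kappa=\psi(\gamma)/\gamma\to\infty$. Since $f$ is bounded and differentiable at $0$, the inequality becomes $f'(0)\le\alpha f(0)$ in the limit. That is, $(G'-\alpha G)(b)\le(G'-\alpha G)(a)$.

**Optimality of the constant.** Take $F(\mu)=|\mu|$. Then $D(j\delta_0,(j+1)\delta_0)=1$, while
$$
P_tF((j+1)\delta_0)-P_tF(j\delta_0)=\mathbb E\big[(j+1-L_t)_+-(j-L_t)_+\big]\longrightarrow1
$$
as $j\to\infty$. ∎
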